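\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[Stein complements of cycles of rational curves]{Stein complements of cycles of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
For a cycle of rational curves with numerically trivial normal bundle on a complex projective surface we determine, without any Diophantine hypothesis, when its complement is Stein and when its line bundle is semipositive. It follows that no discontinuous automorphism of $\IC$ preserves either property.
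\end{abstract}
\maketitle

\section{Introduction}
A complex algebraic variety is called Stein if its associated analytic space is Stein. Affine varieties have this property, and an example of Serre shows that there are others. Hartshorne (\cite[Ch.\ VI, \S 3]{Hart}) asked whether the complement of an irreducible curve $D$ with $D^2\geq 0$ on a smooth projective surface $X$ is Stein as soon as it contains no complete curve. For $D^2>0$ the complement is then affine. For $D^2=0$ it need not be Stein, by work of Arnol'd (\cite{Arnold}) and Ueda (\cite{Ueda1}), and the problem is to decide when it is. A closely related problem is to decide when $\ko_X(D)$ is \emph{semipositive}, i.e.\ has a smooth hermitian metric with semipositive curvature. For the anticanonical curve on the blow-up of $\IP^2$ in nine points of a cubic, this question was raised by Demailly, Peternell and Schneider (\cite{DPS}, see also \cite{Brunella}).

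We consider both problems for a \emph{cycle of rational curves}, by which we mean an irreducible rational curve with one node or a polygon of smooth rational curves meeting transversally. We always assume that $D\cdot D_i=0$ for every component $D_i$ of $D$. The normal bundle is then given by a number
\[ q=[\ko_D(D)]\in \Pic^0(D)\cong \IC^*, \]
which is well defined up to inversion. The main examples come from the plane cubics whose singularities are nodes.

If $|q|\neq 1$, then $X\setminus D$ is strongly pseudoconvex. This was proved by Ueda (\cite{Ueda2}) for irreducible $D$ and extended to cycles by Koike (\cite{Koike}). If $|q|=1$, one looks for a flat hermitian metric on $\ko_X(D)$ near $D$. The construction by power series involves the small divisors $q^n-1$, and Koike showed in \cite{Koike} that it converges if $|q^n-1|\geq cn^{-a}$ for some $a,c>0$ and all $n\geq 1$. Roots of unity lead to fibrations. To our knowledge, both problems have remained open for the Liouville values of $q$, which form a residual subset of the unit circle.

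Our main result settles them for all values of $q$:

\medskip

\noindent{\bf Theorem} {\it Let $X$ be a smooth complex projective surface and $D\subset X$ a cycle of rational curves with normal bundle $q\in\IC^*$.

{\rm (a)} The line bundle $\ko_X(D)$ is semipositive if and only if $|q|=1$. In this case it has a flat hermitian metric on a neighbourhood of $D$.

{\rm (b)} Assume that $U=X\setminus D$ contains no complete curve. If $|q|\neq 1$, then $U$ is Stein. If $|q|=1$, then every holomorphic function on $U$ is constant.}

\medskip

\noindent
The new part is the case $|q|=1$ with no arithmetic condition on $q$. Since the absolute value is not an algebraic notion, the theorem also shows that the Stein property cannot be characterised algebraically: for every discontinuous $\sigma\in\Aut(\IC)$ there is a Stein surface whose conjugate by $\sigma$ has only constant holomorphic functions.

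The proof is global and uses no power series. After reducing to a rational surface with a ruling $|F|$, we follow a point of $D$ under repeated translation by $q$. The fibres through this orbit give a three-term recursion, which produces a section $Q_n$ of $\ko_X(F+nD)$ for every $n$. If $|q|=1$, the orbit stays on a circle. This lets us control the size and the zeros of all $Q_n$ on one fixed neighbourhood of $D$, and the flat metric is obtained from a limit of $\frac1n\log|Q_n|$. The recursion is modelled on Yamada's geometric Lax equations for the discrete Painlev\'e equations (\cite{Yamada}), but no result from that theory is needed.\newline\noindent
Section 2 contains the reduction to rational surfaces. In section 3 we set up the recursion, and in section 4 we construct the metric and prove the theorem. Conjugate surfaces are discussed in section 5. Section 6 treats cuspidal curves, which completes the answer to Hartshorne's question for singular curves of arithmetic genus one. Smooth curves are not covered by our method.\newline
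In an appendix we include a short proof of the result of Ueda and Koike for $|q|\neq1$.

\section{Cycles of rational curves}
Let $D$ be a cycle of rational curves and denote by $\Pic^0(D)$ the group of line bundles having degree zero on every component. Such a line bundle is trivial on each component of the normalisation. Going once around the cycle and multiplying the gluing constants at the nodes gives an isomorphism $\Pic^0(D)\cong\IC^*$, which we fix. The dualising sheaf $\omega_D$ is trivial, and $H^0(D,L)=H^1(D,L)=0$ for every non-trivial $L\in\Pic^0(D)$.

Write $D_i^\circ$ for the set of smooth points of $D$ lying on the component $D_i$, and choose an isomorphism $u_i: D_i^\circ\to\IC^*$. We will use the following standard

\begin{lem}\label{action}
For a smooth point $z\in D$ and $\lambda\in\Pic^0(D)$ there is a unique smooth point $\lambda z\in D$ with $\ko_D(\lambda z)\cong\ko_D(z)\otimes\lambda$. If $z\in D_i^\circ$, then $\lambda z\in D_i^\circ$ and $u_i(\lambda z)=\lambda^{\pm1}u_i(z)$, with a sign depending only on $u_i$.
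\end{lem}

\begin{proof}
Points on different components give line bundles of different multidegrees. For $z,y\in D_i^\circ$, the line bundle $\ko_D(y-z)$ is trivialised by $(u_i-u_i(z))/(u_i-u_i(y))$ on the normalisation of $D_i$ and by $1$ on the other components. Comparing the values at $u_i=0$ and $u_i=\infty$ shows that its class is $(u_i(y)/u_i(z))^{\pm1}$.
\end{proof}

From now on $D\subset X$ is as in the theorem. One implication in (a) is the easy

\begin{lem}\label{necessary}
If $\ko_X(D)$ is semipositive, then $|q|=1$.
\end{lem}

\begin{proof}
On the normalisation of each component the curvature is semipositive and has integral zero, so it vanishes. A trivialising section there has constant norm, which we may take to be one. Then all gluing constants have absolute value one.
\end{proof}

The existence of a flat metric near $D$ is not affected by contracting $(-1)$-curves disjoint from $D$. After such contractions there are only two possibilities.

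\begin{prop}\label{reduction}
Assume that no $(-1)$-curve on $X$ is disjoint from $D$. Then one of the following holds:

{\rm (i)} A positive multiple of $D$ is a fibre of a morphism from $X$ onto a smooth curve.

{\rm (ii)} $X$ is rational, $D\in|-K_X|$ and $q$ is not a root of unity.
\end{prop}

\begin{proof}
The divisor $D$ is nef, and $K_X\cdot D_i=0$ for all $i$ by adjunction. In particular, no component of $D$ is a $(-1)$-curve.

Suppose that $\kappa(X)\geq0$. A $(-1)$-curve is contained in every pluricanonical divisor, so it has intersection number zero with $D$ and is disjoint from it. Hence $X$ is minimal, and the Hodge index theorem gives $K_X\equiv cD$ with $c\geq0$. If $c>0$, then $\kappa(X)=1$ and $D$ lies in a fibre of the elliptic fibration. This fibre is a multiple of $D$ by Zariski's lemma. If $c=0$, then $X$ is a K3 or an Enriques surface, because it contains a rational curve. On these surfaces a multiple of a non-zero effective nef divisor of square zero defines an elliptic fibration (see \cite[Ch.\ VIII]{BHPV}). So (i) holds in both cases.

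On an irrational ruled surface all rational curves lie in the fibres of the ruling, which are trees. We may therefore assume that $X$ is rational. Since $H^1(X,\omega_X)=0$, a trivialising section of $\omega_D$ lifts to $\omega_X(D)$. Thus $K_X+D\sim Z$ for an effective divisor $Z$ disjoint from $D$. A component $C$ of $Z$ with $Z\cdot C<0$ would satisfy $C^2<0$ and $K_X\cdot C<0$, so it would be a $(-1)$-curve. Hence $Z$ is nef. If $Z\neq 0$, the Hodge index theorem gives $aZ\sim bD$ for positive integers $a,b$, and the pencil spanned by these disjoint divisors yields (i).

Finally, let $Z=0$ and let $q$ have finite order $m$. As $H^1(D,\ko_D(jD))=0$ for $0<j<m$, induction gives $H^1(X,\ko_X((m-1)D))=0$. So $\ko_X(mD)$ has a section without zeros on $D$, and (i) holds again. What remains is case (ii).
\end{proof}

\section{A three-term recursion}

In this section we assume that we are in case (ii) of Proposition \ref{reduction} and that $|q|=1$. We write $H^0(L)$ for $H^0(X,\ko_X(L))$ and denote by $s\in H^0(D)$ an equation of $D$.

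Since $K_X^2=0$, the rational surface $X$ is not $\IP^2$, so there is a morphism $f:X\to\IP^1$ whose general fibre is a smooth rational curve. Its fibre class $F$ satisfies
\[ F\cdot D=2,\qquad \dim H^0(F)=2,\qquad H^1(X,\ko_X(F))=0. \]
Extend each $u_i$ to a rational function on $X$ and choose a rational function $w_i$ vanishing to order one along $D_i$. Then $(u_i,w_i)$ is a system of local coordinates at all but finitely many points of $D_i^\circ$.

Let $D_1$ be a component on which $f$ is not constant. We call $z\in D_1^\circ$ \emph{good} if the fibre $C_z$ of $f$ through $z$ is smooth, meets $D$ transversally in $z$ and in a second smooth point $z'$, and the chosen functions are local coordinates at both $z$ and $z'$. Only finitely many points of $D_1^\circ$ are not good.

\begin{lem}\label{circles}
There is an orbit $\Gamma\subset D_1^\circ$ of the unit circle $S^1\subset\Pic^0(D)$ which consists of good points and is disjoint from $\Gamma'=\{z' : z\in\Gamma\}$. The set $\Gamma'$ is also an orbit of $S^1$, and $(\lambda z)'=\lambda^{-1}z'$ for $z\in\Gamma$ and $\lambda\in S^1$.
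\end{lem}

\begin{proof}
We have $\ko_D(z+z')\cong\ko_D(F)$ for every good point. By Lemma \ref{action} this implies $(\lambda z)'=\lambda^{-1}z'$ whenever $z$ and $\lambda z$ are good. All but finitely many orbits $\Gamma$ consist of good points, and for these $\Gamma'$ is an orbit. If $\Gamma'=\Gamma$, replace $\Gamma$ by $\lambda\Gamma$ for a general real $\lambda>1$. This replaces $\Gamma'$ by the different orbit $\lambda^{-1}\Gamma$.
\end{proof}

In particular, distinct points of $\Gamma$ lie on distinct fibres. For $z\in\Gamma$ let $\varphi_z\in H^0(F)$ be an equation of $C_z$.

\begin{lem}\label{sections}
Let $z\in\Gamma$ and $y=q^{-1}z$. The sections in $H^0(F+D)$ whose restriction to $C_z$ vanishes doubly at $z$ and whose restriction to $C_y$ vanishes doubly at $y'$ form a line, which depends continuously on $z$. A generator $a_z$ of this line satisfies
\[ {\rm div}(a_z|_D)=z+y',\qquad {\rm div}(a_z|_{C_z})=2z,\qquad {\rm div}(a_z|_{C_y})=2y'. \]
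\end{lem}

\begin{proof}
The four points $z,z',y,y'$ are distinct. Since $y'=qz'$, we have $\ko_D(z+y')\cong\ko_D(F+D)$. The vanishing of $H^1(X,\ko_X(F))$ therefore provides $a\in H^0(F+D)$ with ${\rm div}(a|_D)=z+y'$. The section $s\varphi_y$ vanishes on $D$ and on $C_y$, and its restriction to $C_z$ has a simple zero at $z$. Similarly, $s\varphi_z$ vanishes on $D$ and on $C_z$, and its restriction to $C_y$ has a simple zero at $y'$. Adding suitable multiples of these two sections to $a$ gives a section $a_z$ with the required double zeros. It does not vanish at $z'$ or at $y$, and $F+D$ has degree two on a fibre. This proves the three formulas.

Any other section with these double zeros vanishes at $z$ and $y'$, so on $D$ it agrees with a multiple of $a_z$. The difference is $s\varphi$ for some $\varphi\in H^0(F)$ vanishing at $z$ and $y'$. These points lie on different fibres, hence $\varphi=0$. Thus the solutions form a line. They are cut out by linear conditions which vary continuously with $z$ and have constant rank, so the line varies continuously as well.
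\end{proof}

Choose norms on $H^0(F)$ and $H^0(F+D)$ and take all $\varphi_z$ and $a_z$ of norm one. Fix $z_0\in\Gamma$ and put
\[ z_j=q^{-j}z_0,\qquad C_j=C_{z_j},\qquad \varphi_j=\varphi_{z_j},\qquad a_j=a_{z_j}\qquad(j\geq0). \]
The points $z_j$ lie on $\Gamma$ because $|q|=1$, and the fibres $C_j$ are pairwise distinct because $q$ is not a root of unity. For $j\geq1$, both $a_{j-1}a_j$ and $s^2\varphi_{j-1}\varphi_{j+1}$ belong to $H^0(2F+2D)$ and cut out the divisor $2z_j+2z_j'$ on $C_j$. Hence there is a constant $\kappa_j\in\IC^*$ such that
\begin{equation}\label{b}
b_j:=\kappa_j\,s^2\varphi_{j-1}\varphi_{j+1}\quad\text{satisfies}\quad b_j|_{C_j}=(a_{j-1}a_j)|_{C_j}.
\end{equation}
The same comparison can be made at any point of $\Gamma$ in place of $z_j$, and the absolute value of the resulting constant is a continuous function on $\Gamma$. Therefore the sequence $(\kappa_j)$ is bounded.

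We now define sections $P_n\in H^0(nF+nD)$ by
\begin{equation}\label{rec}
P_0=1,\qquad P_1=a_0,\qquad P_{n+1}=a_nP_n-b_nP_{n-1}\quad(n\geq1).
\end{equation}
Almost all zeros of $P_n$ on $D$ come from fibres of $f$, as shown by the following

\begin{prop}\label{divisible}
For $n\geq1$ we have $P_n=\varphi_1\cdots\varphi_{n-1}Q_n$ for a section $Q_n\in H^0(F+nD)$ with ${\rm div}(Q_n|_D)=z_0+z_n'$.
\end{prop}

\begin{proof}
Fix $j\geq1$ and restrict all sections to $C_j$. There $b_{j+1}=0$, and also $b_{j-1}=0$ if $j\geq2$. Hence $P_j=a_{j-1}P_{j-1}$ on $C_j$, which for $j=1$ is just the definition. Using (\ref{b}) we get
\[ P_{j+1}=(a_ja_{j-1}-b_j)P_{j-1}=0,\qquad P_{j+2}=a_{j+1}P_{j+1}-b_{j+1}P_j=0 \]
on $C_j$. By the recursion, $P_n$ vanishes on $C_j$ for all $n>j$. As $C_1,\ldots,C_{n-1}$ are distinct smooth fibres, $P_n$ is divisible by $\varphi_1\cdots\varphi_{n-1}$.

All $b_j$ vanish on $D$, so $P_n|_D=(a_0\cdots a_{n-1})|_D$. It follows that
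\[ {\rm div}(Q_n|_D)=\sum_{j=0}^{n-1}(z_j+z_{j+1}')-\sum_{j=1}^{n-1}(z_j+z_j')=z_0+z_n'.\qedhere \]
\end{proof}

\section{A flat metric near $D$}

We keep the assumptions of section 3 and fix smooth hermitian metrics on $\ko_X(F)$ and $\ko_X(D)$. The induced pointwise norms are denoted by $|\cdot|$. Our aim is to pass to a limit of $\frac1n\log|Q_n|$ near $D$. Away from the circles $\Gamma$ and $\Gamma'$ the first term of the recursion dominates, and we can use the classical estimate of Worpitzky for continued fractions. Near the circles we will count zeros instead.

\begin{lem}\label{estimate}
Every compact set $K\subset D\setminus(\Gamma\cup\Gamma')$ has an open neighbourhood $V\subset X$ on which no $Q_n$ vanishes and on which the functions $\frac1n\log|Q_n|$ are uniformly bounded.
\end{lem}

\begin{proof}
The sections $\varphi_z$ and $a_z$ for $z\in\Gamma$, together with their multiples by elements of $S^1$, form compact families. None of them vanishes at a point of $K$. Moreover, $s$ vanishes on $K$ and the $\kappa_j$ are bounded. So there are constants $\varepsilon, M>0$ and a neighbourhood $V$ of $K$ on which
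\[ \varepsilon\leq|\varphi_j|\leq M,\qquad \varepsilon\leq|a_j|\leq M,\qquad |b_j|\leq\varepsilon^2/4 \]
for all $j$. The quotients $R_n=P_{n+1}/P_n$ satisfy $R_0=a_0$ and $R_n=a_n-b_n/R_{n-1}$. By induction they are holomorphic on $V$ and $\varepsilon/2\leq|R_n|\leq M+\varepsilon/2$. The claim now follows from $Q_n=R_0\cdots R_{n-1}/(\varphi_1\cdots\varphi_{n-1})$.
\end{proof}

\begin{prop}\label{flat}
The line bundle $\ko_X(D)$ has a flat hermitian metric on a neighbourhood of $D$.
\end{prop}

\begin{proof}
Along $\Gamma$ we have local coordinates $(u,w)$, and after rescaling $u$ we may assume that $\Gamma=\{|u|=1,\ w=0\}$. The map $(u,w)$ is injective on the compact set $\Gamma$, hence on a neighbourhood of it. Put $t=\big|\log|u|\big|$. For small $\eta,r_0>0$ we obtain a chart
\[ T=\{t<4\eta,\ |w|<r_0\}\subset X,\qquad D\cap T=\{w=0\}. \]
In the same way we get a chart $T'$ around $\Gamma'$, and we may assume that $T\cap T'=\emptyset$. Let $K$ be the complement in $D$ of the two annuli $\{t<\eta,\ w=0\}$, and let $V$ be as in Lemma \ref{estimate}. Choose $0<r<r_0$ such that in both charts the set $\{\eta\leq t\leq3\eta,\ |w|\leq r\}$ lies in $V$.

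We first work in $T$. It is the product of an annulus and a disc, so $\ko_X(F)$ and $\ko_X(D)$ have holomorphic frames $e_F$ and $e_D$ on it. Write $Q_n=g_n\,e_F\otimes e_D^{\otimes n}$. For $|w|<r$ the function $g_n(\cdot,w)$ has no zeros on $\{\eta\leq t\leq 3\eta\}$. By the argument principle, the number of its zeros in $\{t\leq3\eta\}$ does not depend on $w$. For $w=0$ this number is one by Proposition \ref{divisible}. Thus there is exactly one zero $\zeta_n(w)$. It is simple, lies in $\{t<\eta\}$ and depends holomorphically on $w$. Consequently
\[ \frac1n\log\left|\frac{g_n(u,w)}{u-\zeta_n(w)}\right| \]
is pluriharmonic on a neighbourhood of $\{t\leq 3\eta,\ |w|<r\}$. For $2\eta\leq t\leq3\eta$ the number $|u-\zeta_n(w)|$ lies between two positive constants independent of $n$. So by Lemma \ref{estimate} these pluriharmonic functions are uniformly bounded on $\{t=3\eta,\ |w|<r\}$. The maximum principle on the annuli $w={\rm const}$ gives the same upper and lower bounds on $W=\{t<3\eta,\ |w|<r\}$. Therefore the smooth functions
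\[ \psi_n^W=\frac1n\log\frac{|Q_n|}{|u-\zeta_n(w)|} \]
are uniformly bounded on $W$. The same argument in $T'$, where the only zero of $Q_n|_D$ is $z_n'$, gives an open set $W'$ and uniformly bounded functions $\psi_n^{W'}$.

Let $V_1$ be obtained from $V$ by removing the compact set $\{t\leq2\eta,\ |w|\leq r\}$ in both charts, and put $\psi_n^{V_1}=\frac1n\log|Q_n|$. The open set $\Omega=V_1\cup W\cup W'$ contains $D$. If $\psi_n$ is any of our three sequences and $e_F,e_D$ are local holomorphic frames, then the functions
\[ \psi_n-\log|e_D|-\tfrac1n\log|e_F| \]
are pluriharmonic and locally uniformly bounded. After passing to a subsequence, all three sequences therefore converge locally uniformly. On $V_1\cap W$ we have $t>2\eta$, so $\psi_n^{V_1}-\psi_n^W=\frac1n\log|u-\zeta_n(w)|$ tends to zero, and likewise on $V_1\cap W'$. Hence the limits glue to a function $\psi$ on $\Omega$ such that $\psi-\log|e_D|$ is pluriharmonic for every local frame $e_D$. This means that the metric $e^{-\psi}|\cdot|$ is flat.
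\end{proof}

For the other values of $q$ we use the result of Ueda and Koike (\cite{Ueda2}, \cite{Koike}), a proof of which is given in the appendix.

\begin{prop}\label{concave}
Let $D\subset X$ be as in the theorem, with $|q|\neq1$. Then there are a neighbourhood $\Omega$ of $D$ and a smooth strictly plurisubharmonic function on $\Omega\setminus D$ which tends to $+\infty$ along $D$.
\end{prop}

We also recall the solution of the Levi problem (see \cite{Grauert}, \cite{Nara}):

\medskip

\noindent{\bf Theorem (Grauert)} A complex manifold is Stein if it has a smooth exhaustion function which is strictly plurisubharmonic outside a compact set and it contains no compact analytic subset of positive dimension.

\medskip

We can now prove the main theorem. For $|q|\neq1$, part (a) is Lemma \ref{necessary}, and part (b) follows from Proposition \ref{concave} and Grauert's theorem. So let $|q|=1$. To find a flat metric near $D$ we may assume that no $(-1)$-curve is disjoint from $D$. In case (i) of Proposition \ref{reduction} a power of $\ko_X(D)$ is trivial near $D$, which gives such a metric. In case (ii) we apply Proposition \ref{flat}.

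Return to the original surface $X$ and let $s$ be an equation of $D$. Let $\|\cdot\|$ be a flat metric on $\ko_X(D)$, defined near the closure of an open neighbourhood $\Omega$ of $D$. The function $h=-\log\|s\|$ is pluriharmonic on $\Omega\setminus D$ and tends to $+\infty$ along $D$. Fix $c_0>\max_{\partial\Omega}h$.

Semipositivity follows by the argument of \cite{Brunella}. Take a smooth convex non-decreasing function $\chi$ which is constant on $(-\infty,c_0]$ and satisfies $\chi(x)=x$ for large $x$. Then $\chi\circ h$, extended by a constant, is a smooth plurisubharmonic function on $U$. The metric in which $s$ has norm $e^{-\chi\circ h}$ agrees with $\|\cdot\|$ near $D$. So it is smooth on $X$ and has semipositive curvature, which proves (a).

Finally, suppose that $g$ is a non-constant holomorphic function on $U$. For a large regular value $c>c_0$ of $h$, the set $H=\{h=c\}\subset\Omega\setminus D$ is compact and non-empty. Let $p\in H$ be a point where $|g|$ attains its maximum on $H$. Near $p$ the function $h$ is the real part of a holomorphic submersion, so $H$ contains a holomorphic disc centred at $p$. By the maximum principle $g$ is constant on this disc. Let $Z$ be the irreducible component of the analytic curve $\{g=g(p)\}\subset U$ which contains it. Consider the smooth points of $Z$ near which $Z$ is contained in $H$. They form a non-empty open subset of the smooth locus of $Z$. This subset is also closed, because $H$ is compact and $h$ is real analytic near $H$. Since the smooth locus is connected, we get $Z\subset H$. Thus $Z$ is a complete curve in $U$. This proves (b) and completes the proof of the theorem.

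\begin{remark}
Let $X$ be the blow-up of $\IP^2$ in nine smooth points of a singular cubic which has only nodes, with $3d$ points on each component of degree $d$. The strict transform $D$ of the cubic is anticanonical, so $-K_X$ is semipositive exactly when $|q|=1$. For every such $q$, the level sets of $h$ bound a fundamental system of neighbourhoods of $D$ with Levi-flat boundary.
\end{remark}

\section{Conjugate surfaces}

For a complex variety $Y$ and $\sigma\in\Aut(\IC)$, let $Y^\sigma$ be the variety obtained by applying $\sigma$ to the coefficients of its equations. For $d\in\IC^*$ consider the nodal cubic
\[ C_d:\quad y^2z=x^2(x+dz). \]
Its smooth locus is a group with origin at the flex $(0:1:0)$, and the function $(y+\sqrt d\,x)/(y-\sqrt d\,x)$ identifies this group with $\IC^*$. Blow up nine smooth points with parameters $t_1,\ldots,t_9$, and let $D\subset X$ be the strict transform of $C_d$. Up to inversion, its normal bundle is $q=t_1\cdots t_9$.

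\begin{lem}\label{nocurves}
If $t_1,\ldots,t_9$ are multiplicatively independent, then $X\setminus D$ contains no complete curve.
\end{lem}

\begin{proof}
Let $mL-\sum m_iE_i$ be the class of such a curve, where $L$ is the class of a line and the $E_i$ are the exceptional curves. Its restriction to $D$ is trivial, so $3m=\sum m_i$ and $\prod t_i^{m_i}=1$. Hence the class is zero, which is absurd.
\end{proof}

Combining this with the main theorem we obtain the

\begin{thm}\label{conj}
Let $\sigma\in\Aut(\IC)$ be neither the identity nor complex conjugation. Then there are a smooth projective rational surface $X$ and an irreducible curve $D\in|-K_X|$ such that $U=X\setminus D$ is Stein, while every holomorphic function on $U^\sigma$ is constant. Moreover, $-K_{X^\sigma}$ is semipositive and $-K_X$ is not.
\end{thm}

\begin{proof}
Suppose that $\sigma^{-1}$ maps $S^1$ into itself. Then it maps $[-2,2]=\{\lambda+\lambda^{-1} : \lambda\in S^1\}$, and hence all of $\IR$, into $\IR$. So it is the identity on $\IR$, contrary to our assumption. Thus there exists $q\in\IC^*$ with $|q|\neq1$ and $|\sigma(q)|=1$. Choose $t_1,\ldots,t_8$ algebraically independent over $\IQ(q)$ and put $t_9=q/(t_1\cdots t_8)$. These nine numbers are multiplicatively independent. Let $X$ be the blow-up of the corresponding points of $C_1$. Then $X^\sigma$ is the blow-up of the points of $C_1$ with parameters $\sigma(t_i)$, and the assertions follow from Lemma \ref{nocurves} and the main theorem.
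\end{proof}

\begin{remark}
There are also examples over number fields. Let $k$ be a totally real number field and $\Sigma$ any set of embeddings $k\to\IR$. Choose a non-square $d\in k$ which is positive exactly at the embeddings in $\Sigma$. The smooth $k$-points of $C_d$ form the group of elements of norm one in $k(\sqrt d)$. This group has infinite rank, since infinitely many primes of $k$ split in $k(\sqrt d)$. Blow up nine independent points. At an embedding in $\Sigma$ the number $q$ is real and different from $\pm1$, and at the other embeddings $|q|=1$. So $U$ is Stein exactly at the embeddings in $\Sigma$. We have not seen the failure of invariance under conjugation recorded before, but note that examples with a Diophantine value of $q$ can already be deduced from \cite{Ueda2} and \cite{Koike}.
\end{remark}

\section{Cuspidal curves}

An irreducible singular curve of arithmetic genus one has either a node or a cusp. In the second case Hartshorne's question has a positive answer. We deduce this from the following special case of \cite[Thms.\ 1 and 3]{Ueda1}:

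\medskip

\noindent{\bf Theorem (Ueda)} Let $E$ be a smooth compact curve with trivial normal bundle in a complex surface. Then $E$ has a neighbourhood $W$ such that either $E$ is the divisor of a holomorphic function on $W$, or $W\setminus E$ carries a strictly plurisubharmonic function tending to $+\infty$ along $E$.

\begin{prop}
Let $D$ be an irreducible cuspidal curve of arithmetic genus one on a smooth projective surface $X$, with $D^2=0$. If $U=X\setminus D$ contains no complete curve, then $U$ is Stein.
\end{prop}

\begin{proof}
After three blow-ups the preimage of $D$ consists of a $(-1)$-curve and three disjoint smooth rational curves of self-intersection $-2,-3,-6$, each meeting it transversally in one point. Contract these three curves. We get an orbifold $Y$ with isolated singular points $\IC^2/\mu_m$ for $m=2,3,6$. The image $G$ of the $(-1)$-curve is a smooth suborbifold, with $Y\setminus G=U$ and $G^2=-1+\frac12+\frac13+\frac16=0$. As an orbifold $G$ is a sphere of signature $(2,3,6)$, so $G=E/\mu_6$ for an elliptic curve $E$.

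A tubular neighbourhood of $G$ has the same orbifold fundamental group as $G$. It is therefore of the form $W/\mu_6$, where $W$ is a smooth surface containing $E$ and $\mu_6$ acts freely on $W\setminus E$. The normal bundle of $E$ has degree zero and is invariant under $\mu_6$, hence it is trivial. If $E$ were the divisor of a holomorphic function near $E$, the nearby level curves would give complete curves in $U$. So the second alternative in Ueda's theorem holds. Summing the resulting function over $\mu_6$ and applying Grauert's theorem shows that $U$ is Stein.
\end{proof}

\section{Appendix}
Here we prove Proposition \ref{concave}. We follow Ueda's idea from \cite{Ueda2}: on the infinite cyclic cover of a neighbourhood of $D$ there are two almost pluriharmonic functions, and a suitable quadratic expression in them is almost invariant under the deck group.

Let $\Omega$ be a neighbourhood of $D$ which deformation retracts onto $D$, and let $\widetilde\Omega$ be its universal cover. The preimage $\widetilde D$ of $D$ is a chain of $(-2)$-curves $E_j$, $j\in\IZ$. A generator $\tau$ of the deck group satisfies $\tau(E_j)=E_{j+k}$, where $k$ is the number of components of $D$. The divisors $A=\sum E_j$ and $B=\sum jE_j$ have degree zero on every $E_j$, so their line bundles are trivial on $\widetilde D$. Choose trivialising sections on $\widetilde D$ and, by a partition of unity, smooth metrics on $\widetilde\Omega$ for which they have norm one. Denoting the canonical meromorphic sections by $1_A$ and $1_B$, put
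\[ h=-\log|1_A|,\qquad g=-\log|1_B|. \]
Let $I$ be the sheaf of smooth functions vanishing on $\widetilde D$.

\begin{lem}\label{invariant}
If $|q|\neq1$, there are real constants $b$ and $c\neq0$ and a smooth function $\Phi$ on $\Omega\setminus D$ whose pullback differs from $h^2+bh-cg$ locally by an element of $I+hI$.
\end{lem}

\begin{proof}
We have $\tau^*A=A$ and $\tau^*B=B+kA$, and trivialisations on $\widetilde D$ are unique up to a constant. Hence, modulo $I$,
\[ h\circ\tau\equiv h+\alpha,\qquad g\circ\tau\equiv g+kh+\beta, \]
where $\alpha=\pm\log|q|\neq0$ and $\beta\in\IR$. Set $c=2\alpha/k$, $b=(c\beta-\alpha^2)/\alpha$ and $\Phi_0=h^2+bh-cg$. Then $\Phi_0\circ\tau-\Phi_0$ lies in $I+hI$. Choose a smooth function $\rho$ on $\widetilde\Omega$ whose translates $\rho\circ\tau^n$ form a locally finite partition of unity. The function $\Phi=\sum_n(\rho\Phi_0)\circ\tau^n$ descends to $\Omega\setminus D$ and has the required property.
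\end{proof}

\begin{lem}
The function $e^\Phi$ tends to $+\infty$ along $D$ and is strictly plurisubharmonic near $D$.
\end{lem}

\begin{proof}
Both claims can be checked near a given point $p\in\widetilde D$. There $g=O(h)$, so $\Phi$ tends to $+\infty$. Choose coordinates centred at $p$ in which $\widetilde D$ is $\{x_1=0\}$, resp.\ $\{x_1x_2=0\}$. We evaluate all forms on the logarithmic frame $x_1\partial_1,\partial_2$, resp.\ $x_1\partial_1,x_2\partial_2$. These vector fields and their conjugates preserve $I$ and send $h$ and $g$ to smooth functions. By Taylor's formula, every element of $I$ is $O(e^{-h})$. The forms $\partial\bar\partial h$ and $\partial\bar\partial g$ extend smoothly over $\widetilde D$ and restrict to zero on every $E_j$, so their coefficients in the logarithmic frame lie in $I$.

The logarithmic forms $\partial h$ and $\partial g$ are linearly independent at $p$. Indeed, if $p$ is the node $E_j\cap E_{j+1}$, their residues are proportional to $(1,1)$ and $(j,j+1)$. If $p$ is a smooth point on $E_j$, then $\partial h$ has non-zero residue, while $g-jh$ is smooth near $p$ and restricts on $E_j$ to $-\log|u|$ for a coordinate $u$ with its zero and pole at the two nodes.

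By Lemma \ref{invariant}, the Levi form of $e^\Phi$ divided by $e^\Phi$ is therefore
\[ 2|\partial h|^2+|(2h+b)\,\partial h-c\,\partial g|^2+O(h^2e^{-h}). \]
In the coframe $\partial h,\partial g$, the sum of the first two terms has determinant $2c^2>0$ and trace $O(h^2)$. Its smallest eigenvalue is thus at least a positive multiple of $h^{-2}$, which exceeds the error term close to $p$.
\end{proof}

This establishes Proposition \ref{concave}.

\end{document}
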